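\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Rigidity of vertex-transitive graphs in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification.} 52C25; 05C25; 05B35.\\
Key words and phrases: rigidity, global rigidity, vertex-transitive graph, Cayley graph, stress matrix}

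\begin{abstract}
A graph is rigid in $\R^d$ if the edge lengths of a generic placement of its vertices determine that placement locally up to isometry, and globally rigid if they determine it uniquely up to isometry. Jackson, Servatius and Servatius classified the vertex-transitive graphs with these properties in the plane. In general dimension, El Saliby showed that connected vertex-transitive graphs of degree at least $d(d+1)$ are globally rigid, and that this fails for smaller degree. We characterise both properties, in every dimension $d$, for all vertex-transitive graphs of degree at least $5(d+1)$. The characterisations come from an exact combinatorial formula for the number of degrees of freedom, which can fail at degree $3d-4$. We also show that a connected edge-transitive graph of minimum degree at least $7(d+1)$ is globally rigid in $\R^d$ unless it is bipartite with at most $\binom{d+2}{2}$ vertices.
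\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} in $\R^d$ consists of a finite simple graph $G=(V,E)$ together with a point of $\R^d$ for each vertex. It is \emph{globally rigid} if every framework on $G$ with the same edge lengths is congruent to it, and \emph{rigid} if this holds for all sufficiently close frameworks. For generic frameworks both properties depend only on the graph \cite{AR,C05,GHT}, so we may speak of graphs that are rigid or globally rigid in $\R^d$.

In the plane both classes of graphs have combinatorial descriptions \cite{PG,La,JJ}. For rigidity in $\R^3$ a description follows from work of Clinch, Jackson and Tanigawa \cite{CJT} and the recently announced proof of Graver's maximality conjecture \cite{Max}. None is known for $d\geq4$. Exact results that hold in all dimensions are available only for special families, such as body-bar graphs \cite{Tay,CJW}, whose rigid pieces are given in advance.

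Graphs with a transitive automorphism group are a natural family with no such prescribed structure. Jackson, Servatius and Servatius \cite{JSS} determined which vertex-transitive graphs are rigid or globally rigid in the plane. Dewar \cite{De} classified the globally rigid edge-transitive and distance-regular graphs in the plane, and conjectured that in all three classes sufficiently large degrees force global rigidity in $\R^d$ \cite[Conjecture 20]{De}. The existence of such degree bounds follows from Vill\'anyi's theorem \cite{Vi} that $d(d+1)$-connected graphs are globally rigid. El Saliby \cite{ES} then proved that degree $d(d+1)$ suffices for connected vertex-transitive graphs, and that this value is best possible. Below it, rigid and flexible graphs both occur, and the problem is to tell them apart. Krivelevich, Lew and Michaeli \cite{KLM} obtained rigidity at degrees linear in $d$ under expansion or pseudorandomness hypotheses, but transitive graphs need not satisfy these.

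In this article we solve the problem, in every dimension, for all vertex-transitive graphs of degree at least $5(d+1)$. Theorem \ref{thm:rank} gives the exact number of degrees of freedom of such a graph. It is the maximum of a simple count over the invariant partitions of the vertex set into bodies, each of which behaves like a complete graph or a complete bipartite graph. Theorem \ref{thm:global} shows that the same counts decide global rigidity. It also shows that these graphs are globally rigid exactly when they are redundantly rigid, except for bipartite graphs on $\binom{d+2}2$ vertices. For Cayley graphs the conditions become inequalities indexed by subgroups (Corollary \ref{cor:cayley}). For edge-transitive graphs, Theorem \ref{thm:edge} reduces the minimum degree required in Dewar's conjecture from quadratic to linear in $d$, and gives the optimal condition on the maximum degree. Smaller degrees remain open, and we show in Section \ref{sec:final} that they involve further obstructions. Throughout, only the graph is symmetric. Its placement is generic.

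Section \ref{sec:basics} contains the background and an orthogonality relation between the two ends of a stressed edge. Section \ref{sec:nec} introduces the counts and shows that they are necessary. In Section \ref{sec:clusters} we compare the stresses of a graph in dimensions $d$ and $2d$, which allows us to locate the bodies. In Section \ref{sec:vt} we prove that the remaining edges impose independent constraints on the bodies, and deduce the characterisations. Section \ref{sec:et} treats edge-transitive graphs.

\section{Rigidity theory}\label{sec:basics}

We fix $d\geq1$ and write $s=d+1$. A \emph{graph} is finite and simple, and a \emph{looped graph} may also have one loop at each vertex. In a looped graph, loops count as edges. The graph $G$ with a loop added at every vertex is denoted by $G^\circ$. The neighbourhood $N(v)$ never includes $v$, and $n$ denotes the number of vertices.

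For finite lists $a,b$ of complex numbers, $\td(a)$ is the transcendence degree of $\Q(a)$ over $\Q$, and $\td(a\mid b)$ is that of $\Q(a,b)$ over $\Q(b)$. A list is \emph{generic} if its entries are algebraically independent over $\Q$. The dot product on $\C^j$ is the standard bilinear form.

\subsection{Rigid and globally rigid graphs}

Let $r_d(G)$ be the rank of the rigidity matrix of a generic framework on $G$ in $\R^d$. For $n\geq d+1$, the number of \emph{degrees of freedom} of $G$ is
\[
\dof_d(G)=dn-\binom{d+1}2-r_d(G),
\]
and $G$ is rigid in $\R^d$ if and only if $\dof_d(G)=0$. It is \emph{redundantly rigid} if it remains rigid after the deletion of any one edge. The \emph{cone} of $G$ is obtained by adding a vertex adjacent to all others. We use the following known results.

\begin{thm}\label{thm:known}
Let $G$ be a graph with $n\geq d+2$ vertices.
\begin{enumerate}
\item[(a)] \cite{W83,CW} The cone $G'$ of $G$ satisfies $r_{d+1}(G')=r_d(G)+n$. It is globally rigid in $\R^{d+1}$ if and only if $G$ is globally rigid in $\R^d$.
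\item[(b)] \cite{He} If $G$ is globally rigid in $\R^d$, then it is redundantly rigid in $\R^d$.
\item[(c)] \cite{C91} If $a,b\geq d+2$ and $a+b=\binom{d+2}2$, then $K_{a,b}$ is not globally rigid in $\R^d$.
\end{enumerate}
\end{thm}

We also need one direction of Whiteley's theorem on liftings of generic pictures.

\begin{thm}[\cite{W89}]\label{thm:picture}
Let $\pi:V\to\R^d$ be generic and let $\cU$ be a family of at least two subsets of $V$, each of size at least $d+1$. Suppose there are a function $h:V\to\R$ and pairwise distinct affine functions $a_U:\R^d\to\R$, $U\in\cU$, such that $h(v)=a_U(\pi(v))$ whenever $v\in U$. Then $\sum_{U\in\cU}(|U|-d-1)\leq |V|-d-2$.
\end{thm}

\subsection{Gram frameworks and stresses}

It is convenient to prescribe inner products in place of distances, as in matrix completion \cite{SC}. Let $H$ be a looped graph on $V$. We regard a map $f:V\to\C^j$ as an $n\times j$ matrix with rows $f_v$, and put
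\[
\Phi_H(f)=(f_u\cdot f_v)_{uv\in E(H)}.
\]
A \emph{stress} of $(H,f)$ is a symmetric $n\times n$ matrix $\Omega$ such that $\Omega f=0$ and $\Omega_{uv}=0$ whenever $uv\notin E(H)$, including the case $u=v$. By means of the pairing $y\mapsto\sum_{u,v}\Omega_{uv}y_{uv}$, the stresses are exactly the linear functionals on $\C^{E(H)}$ that vanish on the image of the differential $d_f\Phi_H$.

From now on we fix a generic $p:V\to\R^s$ and define
\[
\cQ(H)=\{q:V\to\C^s\;:\;\Phi_H(q)=\Phi_H(p)\},\qquad \mu(H)=sn-\rank d_p\Phi_H .
\]
An edge $uv$ of $H$ is \emph{stressed} if $\Omega_{uv}\neq0$ for some stress of $(H,p)$. This does not depend on the choice of $p$. Deleting an edge increases $\mu$ by at most one. Deleting an unstressed edge increases $\mu$ by exactly one and leaves the space of stresses unchanged.

If the apex of the cone of $G$ is placed at the origin, then its squared edge lengths and the entries of $\Phi_{G^\circ}(p)$ are related by an invertible linear map. Theorem \ref{thm:known}(a) therefore gives
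\begin{equation}\label{eq:dof}
\dof_d(G)=\mu(G^\circ)-\binom s2 .
\end{equation}
It also shows that $G$ is globally rigid in $\R^d$ if every $q\in\cQ(G^\circ)$ has the form $q_v=Ap_v$ with $A^TA=I$.

Part (b) of the next lemma is the Gram version of a result of Connelly \cite{C05}.

\begin{lem}\label{lem:fibre}
Let $H$ be a looped graph, let $q\in\cQ(H)$ and let $\Omega$ be a stress of $(H,p)$.
\begin{enumerate}
\item[(a)] Every irreducible component of $\cQ(H)$ has dimension $\mu(H)$.
\item[(b)] We have $\Omega q=0$.
\item[(c)] If $d_p\Phi_H(\delta)=d_q\Phi_H(\delta')$ and $d_p\Phi_H(\eta)=d_q\Phi_H(\eta')$, then $\tr(\delta^T\Omega\eta)=\tr(\delta'^T\Omega\eta')$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Phi=\Phi_H$ and let $Y$ be the Zariski closure of its image. By generic smoothness \cite[III.10.7]{Ha}, there is a dense open non-singular subset of $Y$, defined over $\Q$, over which $\Phi$ is a smooth morphism. This subset contains $y=\Phi(p)$, because $p$ is generic. Hence (a) holds, and $d_q\Phi$ has image $T_yY$ for every $q\in\cQ(H)$, which gives (b).

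Since the functional $\Omega$ vanishes on $T_yY$, it is the differential at $y$ of a polynomial $P$ that vanishes on $Y$. We have $\Phi(p+t\delta)=y+t\,d_p\Phi(\delta)+t^2\Phi(\delta)$. The coefficient of $t^2$ in the identity $P(\Phi(p+t\delta))=0$ gives
\[
\tr(\delta^T\Omega\delta)=-\tfrac12\,\mathrm{Hess}_yP\big(d_p\Phi(\delta),d_p\Phi(\delta)\big).
\]
The same formula holds with $q,\delta'$ in place of $p,\delta$. This proves (c) when $(\eta,\eta')=(\delta,\delta')$, and the general case follows by polarisation.
\end{proof}

We equip $\C^s\oplus\C^s$ with the non-degenerate bilinear form
\[
\langle(y,y'),(z,z')\rangle=y\cdot z-y'\cdot z'.
\]
Given $q:V\to\C^s$, we write $x_v=(p_v,q_v)$, and we let $L(X)$ be the span of $\{x_v:v\in X\}$. The map $q$ will be clear from the context. Thus $q\in\cQ(H)$ if and only if $\langle x_u,x_v\rangle=0$ for all $uv\in E(H)$. Since $p$ is generic, any $s$ of the vectors $x_v$ are linearly independent.

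\begin{lem}\label{lem:orth}
Let $H$ be a looped graph and let $q\in\cQ(H)$.
\begin{enumerate}
\item[(a)] If $H$ has a stressed loop at $u$, then $x_u\in L(N(u))$.
\item[(b)] If $uv$ is a stressed edge of $H$, possibly a loop, then the subspaces $L(N(u))^\perp$ and $L(N(v))^\perp$ are orthogonal to each other.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:fibre}(b), every stress satisfies $\sum_w\Omega_{uw}x_w=0$. This gives (a).

For (b) we may delete all unstressed loops from $H$. Let $(y,y')\in L(N(u))^\perp$. By (a), this vector is orthogonal to $x_w$ for every edge $uw$ of $H$, including the loop at $u$ if there is one. Let $\delta$ and $\delta'$ take the values $y$ and $y'$ at $u$, and vanish elsewhere. Then $d_p\Phi_H(\delta)=d_q\Phi_H(\delta')$. Define $\eta,\eta'$ in the same way from a vector $(z,z')\in L(N(v))^\perp$. Lemma \ref{lem:fibre}(c) gives $\Omega_{uv}\,y\cdot z=\Omega_{uv}\,y'\cdot z'$ for every stress $\Omega$, and we may choose $\Omega$ with $\Omega_{uv}\neq0$.
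\end{proof}

\section{Necessary conditions for rigidity}\label{sec:nec}

A \emph{body partition} $\cB$ of a graph $G=(V,E)$ is a partition of $V$ into \emph{blocks} of size at least $d+2$, together with an involution $U\mapsto U^*$ on the set of blocks. The sets $U\cup U^*$ are its \emph{bodies}. A body is \emph{solid} if $U=U^*$ and \emph{split} otherwise. The partition is \emph{trivial} if it has only one block.

A pair $uv$ is \emph{internal} if $u\in U$ and $v\in U^*$ for some block $U$, and \emph{external} otherwise. In particular, a loop is external exactly when its vertex lies in a split body. Let $J(\cB)$ be the looped graph formed by all internal pairs. Its components are complete graphs with all loops, one for each solid body, and loopless complete bipartite graphs, one for each split body.

Suppose that $\cB$ has $b_1$ solid bodies and $b_2$ split bodies, that the split bodies contain $n_2$ vertices in total, and that $G$ has $e$ external edges. The \emph{deficiency} of $\cB$ is
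\begin{equation}\label{eq:def}
\df(G,\cB)=\binom{d+1}2(b_1-1)+(d+1)^2b_2-n_2-e .
\end{equation}
Note that $n_2+e$ is the number of external edges of $G^\circ$.

\begin{example}\label{ex:def}
The trivial partition has deficiency $0$. If all bodies are solid, then \eqref{eq:def} is the count in Tay's theorem on body-bar frameworks \cite{Tay}. If $G$ is bipartite and its two colour classes form a single split body, then the deficiency is $\binom{d+2}2-n$. This is the count of Bolker and Roth \cite{BR}, which comes from the quadrics through the $n$ points.
\end{example}

\begin{lem}\label{lem:bodies}
Let $\cB$ be a body partition. Then $q\in\cQ(J(\cB))$ if and only if there are $s\times s$ matrices $A_U$, one for each block, such that
\[
q_v=A_Up_v\ \text{ for } v\in U,\qquad\text{and}\qquad A_U^TA_{U^*}=I .
\]
In this case $L(U)=\{(y,A_Uy):y\in\C^s\}$ and $L(U^*)=L(U)^\perp$. Moreover, $\mu(J(\cB))=\binom s2b_1+s^2b_2$.
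\end{lem}

\begin{proof}
If $q\in\cQ(J(\cB))$, then $L(U)$ and $L(U^*)$ are orthogonal subspaces of dimension at least $s$. So both have dimension $s$, and $L(U^*)=L(U)^\perp$. As $L(U)$ projects onto the first summand, it is the graph of a unique matrix $A_U$. Orthogonality says that $A_U^TA_{U^*}=I$. The converse is immediate. Hence $\cQ(J(\cB))$ is isomorphic to $O_s(\C)^{b_1}\times GL_s(\C)^{b_2}$, and Lemma \ref{lem:fibre}(a) gives the value of $\mu$.
\end{proof}

\begin{thm}\label{thm:nec}
Let $\cB$ be a body partition of a graph $G$.
\begin{enumerate}
\item[(a)] We have $\dof_d(G)\geq\df(G,\cB)$.
\item[(b)] Suppose that $G$ is redundantly rigid in $\R^d$ and is not a bipartite graph on $\binom{d+2}2$ vertices. If $\cB$ is non-trivial, then $\df(G,\cB)<0$.
\end{enumerate}
\end{thm}

\begin{proof}
We have
\begin{equation}\label{eq:chain}
\mu(G^\circ)\geq\mu(G^\circ\cup J(\cB))\geq\mu(J(\cB))-n_2-e,
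\end{equation}
so (a) follows from \eqref{eq:dof} and Lemma \ref{lem:bodies}.

For (b), suppose first that $G$ has an external edge. Applying (a) to the rigid graph obtained by deleting it gives $\df(G,\cB)+1\leq0$. Now suppose that $G$ has no external edge. Since $G$ is connected, there is only one body, and it is split. Then $G$ is bipartite and $\df(G,\cB)=\binom{d+2}2-n$. This number is non-positive by (a) and non-zero by hypothesis.
\end{proof}

\section{Stress matroids and clusters}\label{sec:clusters}

In this section $G=(V,E)$ is an arbitrary graph. Our aim is to find large sets of vertices on which every $q\in\cQ(G^\circ)$ is a linear image of $p$.

\subsection{Changing the dimension}

For $f:V\to\C^j$, let $\Lambda(f)\subseteq\C^V$ be the span of the rows of all stresses of $(G^\circ,f)$. For $T\subseteq V$, let $\Lambda(f,T)$ consist of the vectors of $\Lambda(f)$ supported in $T$. These subspaces are defined over $\Q(f)$. For generic $f$ put
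\[
\nu_j(T)=\dim\Lambda(f,T),\qquad\rho_j(T)=|T|-\nu_j(T).
\]
Then $\rho_j$ is the rank function of a matroid $M_j$ on $V$, represented by the images of the unit vectors in $\C^V/\Lambda(f)$. The space $\Lambda(f)^\perp$ is the shared stress kernel of Gortler, Healy and Thurston \cite{GHT}, written in homogeneous coordinates. The associated matroid was studied by Garamv\"olgyi \cite{Ga}.

Every vector of $\Lambda(f)$ is orthogonal to the columns of $f$, so
\begin{equation}\label{eq:uniform}
\rho_j(T)\geq\min\{|T|,j\}.
\end{equation}
If $(f,h)$ is obtained from $f$ by appending a column $h$, then $\Lambda((f,h),T)\subseteq\Lambda(f,T)\cap h^\perp$. Taking $(f,h)$ generic, we obtain
\begin{equation}\label{eq:drop}
\nu_j(T)\geq\nu_{j+1}(T)+1\quad\text{whenever }\nu_{j+1}(T)\geq1 .
\end{equation}
Finally, if $D$ is an invertible diagonal matrix, then the map $\Omega\mapsto D\Omega D$ shows that $\Lambda(D^{-1}f,T)=D\Lambda(f,T)$.

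The next lemma describes the case of equality in \eqref{eq:drop}. It is analogous to Palatini's classical lemma on the dimensions of successive secant varieties.

\begin{lem}\label{lem:growth}
Suppose that $\nu_j(T)=\nu_{j+1}(T)+1\geq2$ and that, for generic $f:V\to\C^j$, some vector of $\Lambda(f,T)$ has support exactly $T$. Then $\rho_j(T)=j$.
\end{lem}

\begin{proof}
Put $\nu=\nu_j(T)$. Call a pair $(f,\lambda)$ \emph{typical} if $f$ is a generic $n\times j$ matrix, $\lambda\in\Lambda(f,T)$ and $\td(\lambda\mid f)=\nu$. Typical pairs exist, and in each of them $\lambda$ has support $T$.

Let $(f,\lambda)$ be typical and choose $h\in\lambda^\perp$ with $\td(h\mid f,\lambda)=n-1$. Let $f'$ be obtained from $f$ by deleting the first column and appending $h$. We claim that $(f',\lambda)$ is typical.

The space $\Lambda(f,T)^\perp$ is defined over $\Q(f)$ and has dimension at most $n-2$, so it does not contain $h$. Hence $\Lambda(f,T)\cap h^\perp$ has dimension $\nu-1$. It contains $\lambda$, so $\td(\lambda\mid f,h)\leq\nu-1$. Since
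\[
\td(f,h,\lambda)=jn+\nu+n-1,
\]
the matrix $(f,h)$ is generic. By hypothesis $\Lambda((f,h),T)$ has dimension $\nu-1$, so it equals $\Lambda(f,T)\cap h^\perp$. Thus $\lambda\in\Lambda((f,h),T)\subseteq\Lambda(f',T)$. The deleted column lies in $\lambda^\perp$, so $\td(f',\lambda)\geq\td(f,h,\lambda)-(n-1)=jn+\nu$. This proves the claim.

Applying the claim $j$ times produces a typical pair $(f'',\lambda)$ with $\td(f''\mid\lambda)=j(n-1)$. As $\td(f'',\lambda)=jn+\nu$, we conclude that $\td(\lambda)=\nu+j$ for every typical pair $(f,\lambda)$.

Now let $D$ be a diagonal matrix whose diagonal entries are algebraically independent over $\Q(f,\lambda)$. Then $D^{-1}f$ is generic, $D\lambda\in\Lambda(D^{-1}f,T)$ and $\td(D\lambda\mid D^{-1}f)\geq\td(\lambda\mid f,D)=\nu$. So $(D^{-1}f,D\lambda)$ is typical, and $|T|=\td(D\lambda)=\nu+j$.
\end{proof}

\begin{lem}\label{lem:circuit}
Let $j\geq s$ and let $T$ be a circuit of $M_j$ with $|T|\leq2j-s+1$. Then $|T|\geq j+1$ and $\rho_s(T)=s$.
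\end{lem}

\begin{proof}
By \eqref{eq:uniform} we have $|T|\geq j+1$ and $\rho_s(T)\geq s$. Since $T$ is a circuit, $\nu_j(T)=1$, and the support hypothesis of Lemma \ref{lem:growth} holds for every number $i\leq j$ of columns.

If $\nu_i(T)=\nu_{i+1}(T)+1$ for some $i$ with $s\leq i<j$, then $\rho_i(T)=i$ by Lemma \ref{lem:growth}, and \eqref{eq:drop} gives $\rho_s(T)\leq s$. Otherwise $\nu_s(T)\geq1+2(j-s)$, and again $\rho_s(T)\leq|T|-1-2(j-s)\leq s$.
\end{proof}

Given an ordering of $V$, let $N^-(v)$ be the set of neighbours of $v$ that precede it.

\begin{lem}\label{lem:order}
If $2\leq j\leq n$, then $\sum_{v\in V}\rho_j(N^-(v))<jn$ for every ordering of $V$.
\end{lem}

\begin{proof}
Let $f:V\to\C^j$ be generic and let $S$ be the space of stresses of $(G^\circ,f)$. Then $S$ is the kernel of the map $\Omega\mapsto\Omega f$ from a space of dimension $|E|+n$ to the space of $n\times j$ matrices. This map is not surjective, because $f^T\Omega f$ is always symmetric. So $\dim S>|E|+n-jn$.

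Let the ordering be $v_1,\dots,v_n$, put $T_i=N^-(v_i)\cup\{v_i\}$, and let $S_i$ consist of the stresses whose rows $v_{i+1},\dots,v_n$ vanish. Taking row $v_i$ embeds $S_i/S_{i-1}$ in $\Lambda(f,T_i)$. Hence
\[
\dim S\leq\sum_i\nu_j(T_i)=|E|+n-\sum_i\rho_j(T_i).
\]
Since $\rho_j(N^-(v_i))\leq\rho_j(T_i)$, the result follows.
\end{proof}

\subsection{Clusters}

A set $X\subseteq V$ is a \emph{cluster} if $\dim L(X)=s$ for every $q\in\cQ(G^\circ)$. Equivalently, $|X|\geq s$ and each such $q$ agrees on $X$ with a linear image of $p$. By Lemma \ref{lem:fibre}(b), every $\lambda\in\Lambda(p)$ satisfies $\sum_v\lambda_vx_v=0$. So $X$ is a cluster whenever $\rho_s(X)=s$.

Any two generic choices of $p$ are related by a field automorphism of $\C$. The clusters therefore do not depend on $p$, and they are permuted by $\Aut(G)$. Given a vertex orbit $O$ of $\Aut(G)$, a \emph{large cluster of $O$} is a set of at least $2s$ vertices that is maximal among the clusters contained in $O$.

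\begin{lem}\label{lem:disjoint}
The large clusters of an orbit $O$ are pairwise disjoint.
\end{lem}

\begin{proof}
Let $\cU$ be the family of large clusters of $O$, and suppose that two of them meet. By transitivity every vertex of $O$ lies in at least two of them, so
\begin{equation}\label{eq:cover}
\sum_{U\in\cU}(|U|-s)\geq\frac12\sum_{U\in\cU}|U|\geq|O| .
\end{equation}
Consider the linear system $h(v)=a_U\cdot p_v$, for $v\in U\in\cU$, in the unknowns $h\in\C^O$ and $a_U\in\C^s$. Each coordinate of each $q\in\cQ(G^\circ)$ gives a solution. For distinct $U,U'\in\cU$ the union $U\cup U'$ is not a cluster, so one of these solutions has $a_U\neq a_{U'}$. As the system has real coefficients, it has a real solution in which all the $a_U$ are distinct.

Divide $p_v$ and $h(v)$ by the last coordinate of $p_v$. The points $p_v$ become a generic configuration in $\R^d$, and the $a_U$ become distinct affine functions. Then Theorem \ref{thm:picture} contradicts \eqref{eq:cover}.
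\end{proof}

We will apply Lemma \ref{lem:order} to a uniformly random ordering, a device introduced into rigidity theory by Vill\'anyi \cite{Vi} and developed in \cite{JJV}. If $Z$ is a set of $t$ neighbours of $v$, then $|Z\cap N^-(v)|$ is uniformly distributed on $\{0,\dots,t\}$. So, for every integer $a$ with $0\leq a\leq t$,
\begin{equation}\label{eq:mean}
\Ex\min\{|Z\cap N^-(v)|,a\}=a-\frac{a(a+1)}{2(t+1)} .
\end{equation}
For $0\leq t\leq k$ define the convex function
\[
\varphi_k(t)=\frac{2s-1}{k-t+1}+\frac{s+1}{2(t+1)} .
\]

\begin{lem}\label{lem:mean}
Let $v$ be a vertex of degree $k\geq4s$ whose neighbours lie in one orbit $O$. Suppose that $N(v)$ is partitioned into sets $N_1,N_2$ such that no large cluster of $O$ meets both, and that $t=|N_2|$ satisfies $s\leq t\leq k/2$. Then, for $j=2s-1$,
\[
\Ex\,\rho_j(N^-(v))\geq j+s\,(1-\varphi_k(t)).
\]
\end{lem}

\begin{proof}
Let $T$ consist of at most $j$ vertices of $N_1$ and at most $s$ vertices of $N_2$. Then $|T|\leq j+s=2j-s+1$. By Lemma \ref{lem:circuit}, a circuit of $M_j$ inside $T$ would be a cluster with at least $j+1=2s$ vertices. It would lie in a large cluster of $O$, and hence in $N_1$ or in $N_2$. This is impossible, so $T$ is independent in $M_j$. Therefore
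\[
\rho_j(N^-(v))\geq\min\{|N_1\cap N^-(v)|,j\}+\min\{|N_2\cap N^-(v)|,s\},
\]
and \eqref{eq:mean} completes the proof.
\end{proof}

\section{Vertex-transitive graphs}\label{sec:vt}

Let $\Gamma$ be a subgroup of $\Aut(G)$. A body partition is \emph{$\Gamma$-invariant} if $\Gamma$ permutes its blocks and commutes with its involution.

\subsection{The canonical body partition}

\begin{lem}\label{lem:canonical}
Let $G$ be a vertex-transitive graph of degree $k\geq5s$. The large clusters of $V$ are the blocks of an $\Aut(G)$-invariant body partition $\cB_G$ with the following properties.
\begin{enumerate}
\item[(a)] All blocks have the same size $m$, and $m>4s$.
\item[(b)] Each vertex is incident with at most $d$ external edges of $G$.
\item[(c)] We have $\cQ(G^\circ)=\cQ(G^\circ\cup J(\cB_G))$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertex $v$. By Lemma \ref{lem:disjoint} we may partition $N(v)$ into its non-empty intersections with large clusters, together with a singleton for each remaining neighbour.

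Suppose that every class has at most $k-s$ elements. Then the classes can be grouped into two sets $N_1,N_2$ with $s\leq|N_2|\leq k/2$. Indeed, if some class has at least $s$ elements we separate it from the others, and otherwise we collect classes until their union first has at least $s$ elements. Since
\[
\varphi_k(s)\leq\frac{2s-1}{4s+1}+\frac12<1\qquad\text{and}\qquad\varphi_k(k/2)=\frac{5s-1}{k+2}<1,
\]
convexity and Lemma \ref{lem:mean} give $\Ex\,\rho_j(N^-(v))>j$ for $j=2s-1$. By transitivity this holds at every vertex, which contradicts Lemma \ref{lem:order}.

Hence, for every $v$, some large cluster $U(v)$ contains all but at most $s-1=d$ neighbours of $v$. It is unique by Lemma \ref{lem:disjoint}. By transitivity the large clusters partition $V$ and have a common size $m\geq k-s+1>4s$.

For a large cluster $U$, put $U^*=\{v:U(v)=U\}$. The map $v\mapsto U(v)$ is equivariant and $\Aut(G)$ is transitive on the large clusters, so $|U^*|=m$. Let $q\in\cQ(G^\circ)$. Each $v\in U^*$ has at least $s$ neighbours in $U$, and their vectors span $L(U)$, so $x_v\in L(U)^\perp$. Thus
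\begin{equation}\label{eq:dual}
L(U^*)=L(U)^\perp\qquad\text{for all }q\in\cQ(G^\circ).
\end{equation}
In particular $U^*$ is a cluster of size $m$, and so it is a large cluster. Applying \eqref{eq:dual} twice shows that $U\cup U^{**}$ is a cluster, whence $U^{**}=U$. This defines the invariant body partition $\cB_G$. For $v\in U$ we have $U(v)=U^*$, which gives (b), and (c) follows from \eqref{eq:dual}.
\end{proof}

\subsection{External edges}

External edges may share end-vertices, and the bodies may be split, so Tay's theorem does not apply to $\cB_G$. We use Lemma \ref{lem:orth} and a count of parameters.

\begin{lem}\label{lem:external}
Let $G$ be a vertex-transitive graph of degree at least $5s$. Then no external edge of the looped graph $G^\circ\cup J(\cB_G)$ is stressed.
\end{lem}

\begin{proof}
Suppose that $u_0v_0$ is a stressed external edge, possibly a loop. Delete all unstressed external edges, and let $H$ be the component of the resulting looped graph that contains $u_0v_0$. Then $V(H)$ is a union of bodies, $H$ contains all their internal pairs, and every external edge of $H$ is stressed in $H$. The stabiliser $\Gamma$ of $V(H)$ in $\Aut(G)$ acts on $H$ and is transitive on its vertices. Let $H$ have $b$ bodies and $n_0$ vertices. For the rest of the proof, neighbourhoods are taken in $H$ and $p$ is restricted to $V(H)$.

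Let $U$ be the block containing $u_0$. Since $v_0\notin U^*$, the set $U^*\cup\{v_0\}$ is not a cluster of $G$. So some member of $\cQ(G^\circ)$ satisfies the open condition $\dim L(U^*\cup\{v_0\})>s$. By Lemma \ref{lem:canonical}(c), its restriction to $V(H)$ lies in an irreducible component of $\cQ(H)$. Let $q$ be a generic point of this component over the algebraic closure of $\Q(p)$. Then $x_{v_0}\notin L(U^*)$, and Lemma \ref{lem:fibre}(a) gives
\begin{equation}\label{eq:total}
\td(p,q)=sn_0+\mu(H).
\end{equation}

For every block $U$ of $H$, let $A_U$ be the matrix given by Lemma \ref{lem:bodies}, and let $\tau$ be the transcendence degree of all these matrices together. For $v\in U$ we have $L(N(v))\supseteq L(U^*)$. Put
\[
\varepsilon_v=\dim L(N(v))-s\geq0,
\]
and let $\varepsilon$ be the average of $\varepsilon_v$ over $V(H)$. We have $x_{v_0}\in L(N(u_0))$, using Lemma \ref{lem:orth}(a) if $u_0=v_0$. Hence $\varepsilon_{u_0}>0$, and so $\varepsilon>0$.

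We first bound $\tau$ from below. For each block $U$ and each $v\in U$, choose $\varepsilon_v$ neighbours $w$ of $v$ whose vectors $x_w$ are linearly independent modulo $L(U^*)=L(U)^\perp$. The equations
\[
\langle(p_v,A_Up_v),x_w\rangle=0
\]
are then independent linear conditions on $p_v$. Order $V(H)$ so that $w$ precedes $v$ for at least half of the $\varepsilon n_0$ chosen pairs $(v,w)$. This can be done by reversing an arbitrary ordering if necessary. Adjoin to $\Q$ first the matrices and then the points $p_v$ in this order. Each $x_w$ is determined by $p_w$ and the matrices, so $\td(p,q)\leq\tau+sn_0-\varepsilon n_0/2$. By \eqref{eq:total},
\begin{equation}\label{eq:lower}
\tau\geq\mu(H)+\varepsilon n_0/2 .
\end{equation}

We now bound $\tau$ from above. Let $uv$ be an external edge of $H$ with $u\in U$ and $v\in U'$, and put $D_{uv}=A_U^TA_{U'}$. The restriction of our bilinear form to $L(U)\times L(U')$ has matrix $I-D_{uv}$. The subspaces $L(N(u))^\perp\subseteq L(U)$ and $L(N(v))^\perp\subseteq L(U')$ have codimensions $\varepsilon_u$ and $\varepsilon_v$, and they are orthogonal by Lemma \ref{lem:orth}(b). Therefore
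\begin{equation}\label{eq:lowrank}
\rank(I-D_{uv})\leq\varepsilon_u+\varepsilon_v .
\end{equation}
The $s\times s$ matrices of rank $r$ form a variety of dimension at most $2rs$, so $\td(D_{uv})\leq2s(\varepsilon_u+\varepsilon_v)$.

If $D_{uv}$ is orthogonal, this improves to $\td(D_{uv})\leq s(\varepsilon_u+\varepsilon_v)$. Indeed, the kernel of $I-D_{uv}$ is then $Y^\perp$, where $Y$ is its image. So $I-D_{uv}$ is determined by $Y$ and a linear map $\C^s/Y^\perp\to Y$. For $r=\dim Y$, these depend on $r(s-r)+r^2=rs$ parameters.

Call a set $F$ of external edges of $H$ \emph{light} if $\sum_{uv\in F}(\varepsilon_u+\varepsilon_v)\leq2\varepsilon|F|$. Averaging over the transitive group $\Gamma$ shows that every set of external edges has a light image under $\Gamma$. Call $F$ a \emph{body tree} if it becomes a spanning tree when each body of $H$ is contracted to a vertex. Body trees exist and are permuted by $\Gamma$. By transitivity, the bodies are either all solid or all split.

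\emph{Case 1: the bodies are solid.} Here $n_0=mb$ and all the matrices $A_U$ are orthogonal. Let $F$ be a light body tree. The matrices $A_U$ are rational functions of any one of them and of the $D_{uv}$ with $uv\in F$. Hence $\tau\leq\binom s2+2s\varepsilon(b-1)$. Also $\mu(H)\geq\binom s2$, since $\cQ(H)$ contains all orthogonal images of $p$. Now \eqref{eq:lower} gives $\varepsilon mb/2\leq2s\varepsilon(b-1)$, contrary to $m>4s$.

\emph{Case 2: the bodies are split.} Here $n_0=2mb$. For any body tree $F$, the internal edges together with $F$ form a connected bipartite spanning subgraph $H_F$ of $H$. Each block $U$ lies in one colour class of $H_F$, and $U^*$ lies in the other. Fix a block $U_0$ and put $A=A_{U_0}$. We have $A_{U^*}=A_U^{-T}$, and $A_{U'}=A_U^{-T}D_{uv}$ for an edge $uv\in F$ from $U$ to $U'$. Following paths in $H_F$, we find that
\[
A_U=\begin{cases}AC_U&\text{if $U$ has the same colour as $U_0$,}\\ A^{-T}C_U&\text{otherwise,}\end{cases}
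\]
where each $C_U$ is an invertible matrix over the field generated by the $D_{uv}$ with $uv\in F$.

Suppose that $H$ is bipartite, so in particular loopless. Choosing $F$ light gives $\tau\leq s^2+4s\varepsilon(b-1)$. On the other hand, we obtain a member of $\cQ(H)$ by applying any invertible matrix to $p$ on one colour class and its inverse transpose on the other. So $\mu(H)\geq s^2$.

Suppose that $H$ is not bipartite. Then $H$ has an external edge $ww'$, possibly a loop, with both ends in the same colour class of $H_F$. After applying an element of $\Gamma$ we may assume that $F\cup\{ww'\}$ is light. Choose $U_0$ in the colour class of $w$, and let $U,U'$ be the blocks containing $w,w'$. Then $D_{ww'}=C_U^TA^TA\,C_{U'}$. So $A^TA$ is defined over the field generated by the $D_{uv}$ with $uv\in F\cup\{ww'\}$. The matrices with a given invertible value of $A^TA$ form a coset of $O_s(\C)$, and hence $\tau\leq\binom s2+4s\varepsilon b$. As before, $\mu(H)\geq\binom s2$.

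In both situations $\tau\leq\mu(H)+4s\varepsilon b$. Then \eqref{eq:lower} gives $\varepsilon mb\leq4s\varepsilon b$, again contrary to $m>4s$.
\end{proof}

\subsection{The characterisations}

\begin{thm}\label{thm:rank}
Let $G$ be a graph of degree at least $5(d+1)$ with a vertex-transitive group $\Gamma$ of automorphisms. Then
\[
\dof_d(G)=\max_{\cB}\df(G,\cB),
\]
where $\cB$ ranges over the $\Gamma$-invariant body partitions, and the maximum is attained by $\cB_G$. In particular, $G$ is rigid in $\R^d$ if and only if no $\Gamma$-invariant body partition has positive deficiency.
\end{thm}

\begin{proof}
For $\cB=\cB_G$, the first inequality in \eqref{eq:chain} is an equality by Lemmas \ref{lem:canonical}(c) and \ref{lem:fibre}(a). The second is an equality by Lemma \ref{lem:external}. So $\dof_d(G)=\df(G,\cB_G)$, and Theorem \ref{thm:nec}(a) completes the proof.
\end{proof}

\begin{thm}\label{thm:global}
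Let $G$ be a graph of degree at least $5(d+1)$ with a vertex-transitive group $\Gamma$ of automorphisms. The following are equivalent.
\begin{enumerate}
\item[(i)] $G$ is globally rigid in $\R^d$.
\item[(ii)] $G$ is redundantly rigid in $\R^d$ and is not a bipartite graph on $\binom{d+2}2$ vertices.
\item[(iii)] Every non-trivial $\Gamma$-invariant body partition has negative deficiency.
\end{enumerate}
\end{thm}

\begin{proof}
Parts (b) and (c) of Theorem \ref{thm:known} show that (i) implies (ii), and Theorem \ref{thm:nec}(b) shows that (ii) implies (iii). Suppose that (iii) holds. Since $\df(G,\cB_G)=\dof_d(G)\geq0$, the partition $\cB_G$ is trivial. By Lemmas \ref{lem:canonical}(c) and \ref{lem:bodies}, every $q\in\cQ(G^\circ)$ is an orthogonal image of $p$. Hence (i) holds.
\end{proof}

A primitive group leaves only the trivial body partition invariant, which gives the following.

\begin{cor}
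Every vertex-primitive graph of degree at least $5(d+1)$ is globally rigid in $\R^d$.
\end{cor}

\begin{cor}\label{cor:cayley}
Let $\Gamma$ be a finite group and let $S=S^{-1}\subseteq\Gamma\setminus\{1\}$ with $|S|\geq5(d+1)$. The Cayley graph of $\Gamma$ with respect to $S$ is rigid in $\R^d$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] For every proper subgroup $\Delta$ of order at least $d+2$,
\[
|\Delta|\,|S\setminus\Delta|\geq d(d+1)-\frac{d(d+1)}{[\Gamma:\Delta]} .
\]
\item[(b)] For all subgroups $\Delta_0<\Delta\leq\Gamma$ with $[\Delta:\Delta_0]=2$ and $|\Delta_0|\geq d+2$,
\[
|\Delta|\,\big(|S\setminus\Delta|+|S\cap\Delta_0|+2\big)\geq2(d+1)^2-\frac{d(d+1)}{[\Gamma:\Delta]} .
\]
\end{enumerate}
It is globally rigid in $\R^d$ if and only if all of these inequalities are strict.
\end{cor}

\begin{proof}
Join $g$ to $gt$ for each $t\in S$, and let $\Gamma$ act by left multiplication. The invariant body partitions correspond to pairs of subgroups $\Delta_0\leq\Delta$ with $[\Delta:\Delta_0]\leq2$ and $|\Delta_0|\geq d+2$. The blocks are the left cosets of $\Delta_0$ and the bodies are those of $\Delta$. Each vertex is incident with $|S\setminus\Delta|$ external edges if $\Delta_0=\Delta$, and with $|S\setminus\Delta|+|S\cap\Delta_0|$ otherwise. Substitute these values into \eqref{eq:def} and apply Theorems \ref{thm:rank} and \ref{thm:global}.
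\end{proof}

\section{Edge-transitive graphs}\label{sec:et}

The connectivity of a connected edge-transitive graph equals its minimum degree \cite{Wa}, so Vill\'anyi's theorem gives global rigidity when the minimum degree is at least $d(d+1)$. We show that, already at linear minimum degree, the only obstruction is the one arising from quadrics.

\begin{thm}\label{thm:edge}
Let $G$ be a connected edge-transitive graph of minimum degree at least $7(d+1)$. Then $G$ is globally rigid in $\R^d$ if and only if it is not a bipartite graph on at most $\binom{d+2}2$ vertices.
\end{thm}

\begin{proof}
Suppose that $G$ is bipartite. If $n<\binom{d+2}2$, then $G$ is not rigid, by Example \ref{ex:def} and Theorem \ref{thm:nec}(a). If $n=\binom{d+2}2$, then $G$ is not globally rigid, by Theorem \ref{thm:known}(c). For the converse, assume that $G$ is not globally rigid.

\emph{Case 1: $G$ is vertex-transitive.} By Lemma \ref{lem:canonical}(b), some edge of $G$ is internal for $\cB_G$, and so all edges are. As $G$ is connected, there is a single body. It is split, since otherwise $G$ would be globally rigid. Thus $G$ is bipartite, and Theorem \ref{thm:rank} gives $\binom{d+2}2-n=\dof_d(G)\geq0$.

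\emph{Case 2: $G$ is not vertex-transitive.} Then $\Aut(G)$ has two vertex orbits $X$ and $Y$, which form a bipartition of $G$. Assume that $|X|\geq|Y|$, so that the vertices of $X$ have the minimum degree $k$. For $v\in X$, partition $N(v)$ into classes using the large clusters of $Y$, as in the proof of Lemma \ref{lem:canonical}. The stabiliser of $v$ is transitive on $N(v)$, so the classes have equal size.

Suppose that there are at least two classes. They can be grouped into sets $N_1,N_2$ with $k/3\leq|N_2|\leq k/2$. We have $\varphi_k(k/3)\leq9s/(2k)$ and $\varphi_k(k/2)\leq5s/k$. With $j=2s-1$, Lemma \ref{lem:mean} therefore gives
\[
\Ex\,\rho_j(N^-(v))\geq j+s-5s^2/k\qquad\text{for all }v\in X .
\]
For $w\in Y$, \eqref{eq:uniform} and \eqref{eq:mean} give $\Ex\,\rho_j(N^-(w))\geq j-2s^2/k$. The sum over all vertices is at least $jn+|X|(s-7s^2/k)\geq jn$, which contradicts Lemma \ref{lem:order}.

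So the neighbourhood of each vertex of $X$ lies in a large cluster of $Y$. Since these clusters are disjoint and $G$ is connected, $Y$ is itself a cluster. It follows that $L(X)\subseteq L(Y)^\perp$ for every $q\in\cQ(G^\circ)$. By Lemma \ref{lem:bodies}, each such $q$ is given by $q_v=Ap_v$ on $X$ and $q_v=A^{-T}p_v$ on $Y$, for some invertible matrix $A$.

As $G$ is not globally rigid, we may choose $q$ so that $M=A^TA\neq I$. The loops of $G^\circ$ give
\[
p_v^T(I-M)p_v=0\ \text{ for }v\in X,\qquad p_v^T(I-M^{-1})p_v=0\ \text{ for }v\in Y .
\]
Thus every $p_v$ satisfies a non-zero polynomial equation over $\Q(M)$. Since $M$ is symmetric, $sn=\td(p)\leq\binom{s+1}2+(s-1)n$. Hence $n\leq\binom{d+2}2$.
\end{proof}

\begin{cor}\label{cor:dewar}
Let $G$ be a connected edge-transitive graph with minimum degree $k\geq7(d+1)$ and maximum degree $k'$. If $k+k'>\binom{d+2}2$, then $G$ is globally rigid in $\R^d$.
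\end{cor}

\begin{proof}
If $G$ is bipartite, then it has at least $k+k'$ vertices.
\end{proof}

This is part (ii) of \cite[Conjecture 20]{De} with a linear bound on the minimum degree. The graphs $K_{k,k'}$ show that the condition on $k+k'$ cannot be weakened.

\section{Concluding remarks}\label{sec:final}

The degree bound $5(d+1)$ is smaller than $d(d+1)$ once $d\geq6$. For $d\leq5$, the connected graphs covered by Theorems \ref{thm:rank} and \ref{thm:global} are already known to be globally rigid \cite{ES}. At the other end, counting edges shows that a rigid regular graph of degree less than $2d$ has at most $d(d+1)$ vertices. So, apart from finitely many graphs in each dimension, the vertex-transitive graphs that our results leave undecided have degree between $2d$ and $5d+4$.

In part of this range the formula of Theorem \ref{thm:rank} is false.

\begin{example}
Let $d\geq3$ and let $N>(d-1)^2+2$ be prime. Take $N$ classes of $d-1$ vertices in cyclic order, and join two vertices if they lie in the same class or in consecutive classes. The resulting graph $G$ is vertex-transitive of degree $3d-4$.

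Deleting the $(d-1)^2$ edges between two consecutive classes leaves a chain of complete graphs. This chain can be rotated independently about each of its $N-2$ inner classes, so $\dof_d(G)\geq N-2-(d-1)^2>0$.

On the other hand, a block of an $\Aut(G)$-invariant body partition meets at least two classes. Each class can be permuted separately, so the block is a union of classes. As $N$ is prime, the partition is trivial and its deficiency is $0$.
\end{example}

Thus the constant $5$ in Theorem \ref{thm:rank} cannot be replaced by any constant smaller than $3$, and a formula valid for all degrees would have to allow overlapping bodies. We do not know the best constant. We also do not know whether $7(d+1)$ can be replaced by $2d$ in Theorem \ref{thm:edge}.

Finally, Theorem \ref{thm:edge} applies to all distance-transitive graphs of degree at least $7(d+1)$. It would be interesting to extend it to distance-regular graphs, the third class considered in \cite{De}. These need not have any automorphisms, so a replacement for Lemma \ref{lem:disjoint} would be needed.

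\end{document}
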